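\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,mathrsfs}
\usepackage{hyperref}
\usepackage[paper=A4,pagesize]{typearea}

\setenumerate{label=\rm(\roman*),labelindent=.5em,widest=iv,leftmargin=*}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\osc{\mathrm{osc}}
\newcommand\dist{\mathrm{dist}}
\newcommand\one{\mathbf{1}}
\newcommand\Sy{\mathscr{J}}
\newcommand\Gp{\mathscr{R}}
\newcommand{\MC}[1]{\textup{(MC$_{#1}$)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newenvironment{cs}[1]{\begin{trivlist}\item[\hskip\labelsep{\bf\boldmath Case #1.}]}{\end{trivlist}}

\title{Monotonically controlled integrals and rearrangements}
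\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ball and Preiss proved that the $\alpha$-monotonically controlled integrals equal the
Denjoy-Perron integral when $1\le\alpha\le2$, are pairwise distinct when $\alpha\ge2$,
and miss a Lebesgue integrable function when $\alpha<1$. We show that they are pairwise
distinct also when $\alpha\le1$. More generally, we determine all possibilities for the
set of those $\alpha$ for which a function is integrable, even when its distribution is
prescribed. In particular, for each $\alpha<1$ the largest rearrangement invariant class
of integrable functions is $L\log L$. We also show that none of these integrals
contradicts the Denjoy-Khintchine integral.
\end{abstract}

\section{Introduction}

Bendov\'a and Mal\'y \cite{BM} found a definition of the Denjoy-Perron integral in which
the error of differentiation is measured against a monotone function. Their definition
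is the case $\alpha=1$ of the following one, which was suggested by Mal\'y and studied
by Ball and Preiss \cite{BP}.

\begin{dfn}
Suppose that $\alpha>0$ and that $f,F$ are real-valued functions on an open
interval~$I$. Then $F$ is an \textit{indefinite \MC{\alpha} integral} of $f$ on $I$ if
some strictly increasing $\varphi:I\to\R$, called an \textit{$\alpha$-control function},
satisfies
\begin{equation}\label{def}
\lim_{y\to x}\frac{F(y)-F(x)-f(x)(y-x)}{\varphi(x+\alpha(y-x))-\varphi(x)}=0
\quad\text{for all $x\in I$.}
\end{equation}
If such an $F$ exists, $f$ is \textit{\MC{\alpha} integrable} on $I$.
\end{dfn}

The main theorem of \cite{BP} says that the \MC{\alpha} integral is the Denjoy-Perron
integral when $1\le\alpha\le2$, and it provides three kinds of examples. For each
$\alpha\ge2$, some function is \MC{\beta} integrable precisely when $\beta>\alpha$.
Some function has an \MC{\alpha} integral for all $\alpha>2$ and no Denjoy-Khintchine
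integral. Some Lebesgue integrable function has no \MC{\alpha} integral with $\alpha<1$.
Later, Mal\'y and Kuncov\'a \cite{MK} studied a related scale of extensions of the
Denjoy-Perron integral, and Kuncov\'a \cite{K} compared the \MC{\alpha} integrals with
packing integrals. As far as we know, it has remained undecided whether any two of the
integrals with $\alpha<1$ differ, and the only size condition known to imply their
existence has been local boundedness \cite{BP}.

We settle both matters as part of a complete description of the sets
\[S(f):=\{\alpha>0: \text{$f$ is \MC{\alpha} integrable on $\R$}\}.\]
Call $S\subset(0,\infty)$ a \textit{ray} if $\beta>\alpha\in S$ implies $\beta\in S$;
a ray may be open, closed or empty. Call a ray \textit{admissible} if it either contains
$[1,2]$ or is disjoint from $[1,2]$. By \cite{BP}, every $S(f)$ is an admissible ray.
By a \textit{rearrangement} of a measurable $g:(0,1)\to\R$ we mean a measurable
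$f:\R\to\R$ that vanishes outside $(0,1)$ and on $(0,1)$ is equimeasurable with $g$,
that is, $|\{x\in(0,1):f(x)>t\}|=|\{x\in(0,1):g(x)>t\}|$ for all $t\in\R$.
We write $g\in L\log L$ if $|g|\log(2+|g|)$ is Lebesgue integrable.

\begin{thm}\label{main}
Let $g:(0,1)\to\R$ be measurable. As $f$ runs through the rearrangements of~$g$,
the sets that occur as $S(f)$ are exactly
\begin{enumerate}
\item\label{main.1}
the ray $(0,\infty)$, if $g\in L\log L$;
\item\label{main.2}
all rays containing $1$, if $g$ is Lebesgue integrable and $g\notin L\log L$;
\item\label{main.3}
the empty ray, if just one of $g^+,g^-$ is Lebesgue integrable;
\item\label{main.4}
all admissible rays, if neither $g^+$ nor $g^-$ is Lebesgue integrable.
\end{enumerate}
In \ref{main.2} and \ref{main.4}, each ray containing $1$ is realized by an $f$ which,
for $\alpha\notin S(f)$, is \MC{\alpha} integrable on no subinterval of $(0,1)$.
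In \ref{main.4}, each ray contained in $(2,\infty)$ is realized both by a
Denjoy-Khintchine integrable $f$ and by an $f$ that is not Denjoy-Khintchine integrable.
\end{thm}

Thus admissibility is the only restriction on $S(f)$. For example, for every
$0<\alpha<1$ both $(\alpha,\infty)$ and $[\alpha,\infty)$ are realized by positive
Lebesgue integrable functions. In the examples proving \ref{main.2} and \ref{main.4},
integrability for $\alpha\notin S(f)$ fails already on $(0,1)$, so an affine change of
variable gives the following

\begin{cor}
Let $0<\alpha<\beta$. On any open interval, the \MC{\alpha} and \MC{\beta} integrals
coincide if and only if $1\le\alpha<\beta\le2$.
\end{cor}

Statement \ref{main.1} of Theorem~\ref{main} is Theorem~\ref{LlogL} and \ref{main.3} is
Observation~\ref{onesign}. The examples for \ref{main.2} and \ref{main.4} are constructed
in Theorem~\ref{small} when the ray contains $1$ and in Theorem~\ref{large} when it does
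not. No other rays can occur, by Fact~\ref{F}. We complement these results by
Theorem~\ref{comp}: the \MC{\alpha} and Denjoy-Khintchine integrals agree whenever both
exist.

Section~\ref{bs} contains one sufficient and one necessary condition for \MC{\alpha}
integrability. The null set construction in the first and the category argument in the
second are taken from \cite{BP}. The main results are proved in Section~\ref{rel}.
The principal new step is Lemma~\ref{prod}, which separates two parameters
$\alpha<\beta\le1$ by a lacunary product of periodic weights. Keeping a doubling
constant under control in such a product is an idea that goes back to Beurling and
Ahlfors \cite{BA}. The class $L\log L$ enters through the Hardy-Littlewood maximal
function, whose local integrability it characterizes by a theorem of Stein \cite{St}.
For $\alpha>2$ we adapt the Cantor set examples of \cite{BP}, which already realize the
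rays $(\alpha,\infty)$, $\alpha\ge2$, without control of the distribution.
Lemma~\ref{trans}, which provides this control, is in the spirit of Riemann's
rearrangement theorem; for a version of that theorem for the Denjoy-Perron integral
see Rao and Tulone \cite{RT}.

For the classical integrals we follow Saks \cite{Saks}. We write $|A|$ for the Lebesgue
measure and $\one_A$ for the indicator of a set $A$. Intervals are non-degenerate, and
the words \emph{positive} and \emph{increasing} are meant in the weak sense.

\section{Basic tests for \MC{\alpha} integrability}\label{bs}

We use the following results from \cite[Section~2 and Theorem~3]{BP}. The case
$\alpha=1$ of the last one is due to \cite{BM}.

\begin{fct}\label{F}
The \MC{\alpha} integral is linear, and it has the following properties.
\begin{enumerate}
\item
An indefinite \MC{\alpha} integral $F$ of $f$ is continuous, satisfies $F'=f$ almost
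everywhere, and is an indefinite \MC{\beta} integral of $f$ for all $\beta>\alpha$.
\item
If moreover $f\ge0$, then $F$ is increasing. Hence any two indefinite \MC{\alpha}
integrals of one function have constant difference.
\item
When $1\le\alpha\le2$, the indefinite \MC{\alpha} integrals of $f$ are precisely its
indefinite Denjoy-Perron integrals.
\end{enumerate}
\end{fct}

In particular, an indefinite \MC{\alpha} integral of a Lebesgue integrable function is
its indefinite Lebesgue integral, since both are \MC{\beta} integrals for
$\beta=\max(\alpha,1)$.

\begin{obs}\label{onesign}
If $f:\R\to\R$ is measurable, vanishes outside $(0,1)$, and just one of $f^+,f^-$ is
Lebesgue integrable, then $S(f)=\emptyset$.
\end{obs}

\begin{proof}
Suppose that, say, $f^-$ is Lebesgue integrable and that $\alpha\in S(f)$; we may take
$\alpha\ge1$. Then $f^+=f+f^-$ is \MC{\alpha} integrable on $\R$. So it is almost
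everywhere the derivative of an increasing function on $\R$, and is therefore Lebesgue
integrable over $[0,1]$, a contradiction.
\end{proof}

For an increasing function $\gamma$ we abbreviate
\[\Delta_\alpha\gamma(x,y):=|\gamma(x+\alpha(y-x))-\gamma(x)|.\]
This expression is additive in $\gamma$, so the sum of an $\alpha$-control function and
an increasing function is again an $\alpha$-control function. For a null set
$N\subset\R$ we choose open sets $G_k\supset N$ with $|G_k|<2^{-k}$ and put
$\omega_N(x):=\sum_{k=1}^\infty|G_k\cap(-\infty,x)|$. The function $\omega_N$ is
increasing and has derivative $+\infty$ at each point of $N$.

\begin{prp}\label{suff}
Let $\alpha>0$, let $f,F,\gamma:\R\to\R$, where $F$ is continuous, $F'=f$ almost
everywhere and $\gamma$ is increasing, and let $T\subset\R$ be finite. Suppose that for
every $x\notin T$ and $\varepsilon>0$ there is $L<\infty$ such that
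\[|F(y)-F(x)|\le L|y-x|+\varepsilon\Delta_\alpha\gamma(x,y)\]
for all $y$ near $x$. Then $F$ is an indefinite \MC{\alpha} integral of $f$ on $\R$.
\end{prp}

\begin{proof}
Let $N$ be the set where $F'(x)=f(x)$ fails and
\[\varphi(x):=x+\gamma(x)+\omega_N(x)+\sum_{t\in T}\operatorname{sgn}(x-t).\]
If $x\notin N$, \eqref{def} holds because $\Delta_\alpha\varphi(x,y)\ge\alpha|y-x|$.
If $x\in T$, it holds because $F$ is continuous and $\Delta_\alpha\varphi(x,y)\ge1$ for
$y\ne x$. If $x\in N\setminus T$, the modulus of the quotient in \eqref{def} is, for $y$
near $x$, at most
$(L+|f(x)|)|y-x|/\Delta_\alpha\omega_N(x,y)+\varepsilon$, which tends to $\varepsilon$.
\end{proof}

With $\gamma=0$, the Proposition applies for all $\alpha>0$ provided $F$ is
\emph{Lipschitz at} each $x\notin T$, meaning that $F(y)-F(x)=O(|y-x|)$ as $y\to x$.

\begin{dfn}
An \textit{$\alpha$-system} in a set $K$ is a finite family of intervals
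$[x_i,y_i]\subset K$ for which the intervals $[x_i,x_i+\alpha(y_i-x_i)]$ are pairwise
disjoint.
\end{dfn}

Notice that an $\alpha$-system remains one when $\alpha$ is decreased.

\begin{prp}\label{nec}
Let $F$ be an indefinite \MC{\alpha} integral of $f$ on $I$ and let $Q\subset\R$ be a
closed set meeting $I$. Then there are an open interval $K\subset I$ meeting $Q$ and
$V<\infty$ such that $\sum_i|F(y_i)-F(x_i)|\le V$ for every $\alpha$-system
$\{[x_i,y_i]\}$ in $K$ with all $x_i\in Q$.
\end{prp}

\begin{proof}
Take an $\alpha$-control function $\varphi$. Let $Q_k$ consist of those $x\in Q\cap I$
for which $0<h<1/k$ implies that $x+h,x+\alpha h\in I$ and
\[|F(x+h)-F(x)|\le kh+\varphi(x+\alpha h)-\varphi(x).\]
These sets cover $Q\cap I$. By Baire's theorem, some $Q_k$ is dense in $Q\cap K$ for an
interval $K=(a,b)$ meeting $Q$. Shrinking $K$ around a point of $Q$, we get $b-a<1/k$
and $[a,b']\subset I$, where $b':=b+\alpha(b-a)$. Put $\gamma(x):=\varphi(x)+kx/\alpha$.
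If all $x_i$ lie in $Q_k$, then
\[\sum_i|F(y_i)-F(x_i)|\le\sum_i\Delta_\alpha\gamma(x_i,y_i)\le\gamma(b')-\gamma(a)=:V.\]
The general case follows from continuity of $F$, since a small change of the points
$x_i$ turns an $\alpha$-system into an $\alpha$-system.
\end{proof}

\section{Dependence of \MC{\alpha} integrability on $\alpha$ and on the distribution}
\label{rel}

We first recall two standard facts. A real-valued measurable function on a set $E$ with
$0<|E|<\infty$ is equimeasurable with a decreasing function on $(0,|E|)$. If $B$ is
bounded and measurable, the Lipschitz function $\rho_B(x):=|B\cap(-\infty,x)|$ carries
Lebesgue measure on $B\cap(x,y)$ to Lebesgue measure on $(\rho_B(x),\rho_B(y))$.
Together they show that a measurable function on $E$ has an equimeasurable copy on any
such $B$ with $|B|=|E|$.

Recall also that $H$ is an indefinite Denjoy-Khintchine integral of $f$ on $I$ if $H$ is
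continuous, $I$ is a countable union of sets on each of which $H$ is absolutely
continuous, and $f$ is almost everywhere the approximate derivative of $H$. This integral
is linear, is unique up to a constant, and extends the Denjoy-Perron integral
\cite[Chapter~VIII]{Saks}.

\subsection{Rearrangements that do not affect integrability}

By linearity, adding a function $h$ with $S(h)=(0,\infty)$ changes neither \MC{\alpha}
nor Denjoy-Khintchine integrability on any interval. The two lemmas of this subsection
use such corrections to obtain a prescribed distribution.

\begin{lem}\label{trans}
Let $U\ne\emptyset$ be a bounded open set and let $f_0:\R\to\R$ be measurable, locally
bounded in $U$ and zero outside $U$. Let $g:E\to\R$ be measurable, $|E|=|U|$ and
$\int_Eg^+=\int_Eg^-=\infty$. Then there are $f,H:\R\to\R$ such that
\begin{enumerate}
\item
$f$ is zero outside $U$, and on $U$ it is locally bounded and equimeasurable with $g$;
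\item
$H$ is locally Lipschitz in $U$, Lipschitz at every point of $\R$, and $H'=f-f_0$
almost everywhere.
\end{enumerate}
In particular, $S(f-f_0)=(0,\infty)$.
\end{lem}

\begin{proof}
Write $U$ as a union, locally finite in $U$, of non-overlapping compact intervals
$K_1,K_2,\dots$. After cutting each of them into finitely many pieces we may assume that
\[\int_{K_j}|f_0|\le\delta_j:=\tfrac13\dist(K_j,\R\setminus U)^2.\]

We recursively choose disjoint sets $E_j\subset E$ such that $g$ is bounded on $E_j$,
$|E_j|=|K_j|$ and $\int_{E_j}g=\int_{K_j}f_0$. At the $j$th step the set
$R:=E\setminus\bigcup_{i<j}E_i$ satisfies $|R|>|K_j|$ and $\int_Rg^\pm=\infty$.
Put $R_M:=\{x\in R:|g(x)|\le M\}$ and fix $M$ with $|R_M|>|K_j|>|R\setminus R_M|$.
For $M'>M$, complete $\{x\in R:M<g(x)\le M'\}$ by a part of $R_M$ to a set of measure
$|K_j|$. The integral of $g$ over the resulting set tends to $+\infty$ with $M'$, and
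the same can be done for $-g$. So for large $M'$ the set $R_{M'}$ has two subsets of
measure $|K_j|$ over which the integrals of $g$ lie on opposite sides of
$\int_{K_j}f_0$. By Lyapunov's theorem, the non-atomic vector measure
$A\mapsto(|A|,\int_Ag)$ on $R_{M'}$ has convex range, and this gives $E_j$.
Since $\sum_j|E_j|=|E|$, the sets $E_j$ cover almost all of $E$.

Divide $K_j=[a,b]$ into $q$ equal parts, define $f$ inside each part as an affinely
rescaled copy of the decreasing rearrangement of $g|_{E_j}$, and let $f=0$ at the
end-points of the parts. Then $f|_{K_j}$ is bounded and equimeasurable with $g|_{E_j}$.
As $q\to\infty$, $\int_a^xf$ converges uniformly on $K_j$ to
$\frac{x-a}{b-a}\int_{K_j}f_0$, so we may fix $q$ for which $|\int_a^xf|\le2\delta_j$
on $K_j$. The function $H(x):=\int_a^x(f-f_0)$, $x\in K_j$, vanishes at $a$ and $b$ and
satisfies $|H|\le3\delta_j$. Put $f=H=0$ outside $U$. Then $H$ is locally Lipschitz in
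$U$ and $|H(x)|\le\dist(x,\R\setminus U)^2$, so $H'=0$ at every point outside $U$.
The last statement follows from Proposition~\ref{suff}.
\end{proof}

\begin{lem}\label{rest}
Let $B,E\subset(0,1)$ be measurable with $|B|=|E|>0$. Suppose that $g:E\to\R$ is
measurable and that $\int_Eg^+$ and $\int_Eg^-$ are both finite or both infinite. Then
there is $h:\R\to\R$, zero outside $B$ and on $B$ equimeasurable with $g$, such that
$S(h)=(0,\infty)$.
\end{lem}

\begin{proof}
There is a locally bounded function $r$ on $(0,|B|)$, equimeasurable with $g$, whose
indefinite Lebesgue integral extends to a continuous function $H$ on $[0,|B|]$.
Indeed, if $g$ is Lebesgue integrable we take its decreasing rearrangement, and
otherwise we use Lemma~\ref{trans} with $U=(0,|B|)$ and $f_0=0$.
The interval $(s,t):=\rho_B^{-1}((0,|B|))$ contains almost all of $B$.
Let $h:=r\circ\rho_B$ on $B\cap(s,t)$ and $h:=0$ elsewhere. The continuous function
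$F:=H\circ\rho_B$ is constant on $(-\infty,s]$ and on $[t,\infty)$, and
$F(y)-F(x)=\int_x^yh$ for $s<x<y<t$. Hence Proposition~\ref{suff} applies with
$\gamma=0$ and $T=\{s,t\}$.
\end{proof}

\subsection{Relation between $L\log L$ and \MC{\alpha} integrals}

For $\alpha\le1$ our control functions will be built from the following objects.

\begin{dfn}
Let $0<\alpha\le1$. The \textit{left and right $\alpha$-ends} of $J=[x,y]$ are
$[x,x+\alpha|J|]$ and $[y-\alpha|J|,y]$. A measurable function $w\ge0$ is an
\textit{$\alpha$-majorant} of $f$ on an interval $K$ if $\int_J|f|\le\int_{J'}w$ for
every compact interval $J\subset K$ and both its $\alpha$-ends $J'$.
\end{dfn}

An $\alpha$-majorant is also a $\beta$-majorant for $\alpha\le\beta\le1$, and a bounded
$f$ has the constant $\alpha$-majorant $\alpha^{-1}\sup|f|$.

\begin{lem}\label{sum}
Let $0<\alpha\le1$, and let $f_k$ be bounded measurable functions that vanish outside
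$[0,1]$ and have $\alpha$-majorants $w_k$ on $[-1,2]$ with
$\sum_k\int_{-1}^2w_k<\infty$. Then $\sum_k\int|f_k|<\infty$, and $\alpha\in S(f)$ for
every $f:\R\to\R$ that equals $\sum_kf_k$ almost everywhere.
\end{lem}

\begin{proof}
Clearly $\int|f_k|\le\int_{-1}^2w_k$. Let $F(x):=\int_{-\infty}^xf$, choose
$0<c_k\nearrow\infty$ such that $\sum_kc_k\int_{-1}^2w_k<\infty$, extend $w_k$ by zero
outside $[-1,2]$ and put $\gamma(x):=\sum_kc_k\int_{-\infty}^xw_k$.
For $x,y\in[-1,2]$ and every $m$,
\[|F(y)-F(x)|\le|y-x|\sum_{k<m}\sup|f_k|+c_m^{-1}\Delta_\alpha\gamma(x,y).\]
As $F$ is locally constant outside $[0,1]$, Proposition~\ref{suff} applies.
\end{proof}

\begin{lem}\label{max}
Let $0<\alpha\le1$ and let $A$ be a measurable subset of a compact interval $K$ with
$|A|>0$. Then $\one_A$ has an $\alpha$-majorant $w$ on $K$ with
$\int_Kw\le2\alpha^{-1}|A|\log(e|K|/|A|)$.
\end{lem}

\begin{proof}
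Let $M(t)$ be the supremum of $|A\cap J|/|J|$ over bounded open intervals $J\ni t$.
Then $w:=M/\alpha$ is an $\alpha$-majorant of $\one_A$. We have $M\le1$ and, by the
Hardy-Littlewood inequality, $|\{M>s\}|\le2|A|/s$. Therefore
\[\int_KM\le\int_0^{|A|/|K|}|K|\,ds+\int_{|A|/|K|}^1\frac{2|A|}{s}\,ds
\le2|A|\log\frac{e|K|}{|A|}.\qedhere\]
\end{proof}

\begin{thm}\label{LlogL}
If $f\in L\log L$ vanishes outside $(0,1)$, then $S(f)=(0,\infty)$.
\end{thm}

\begin{proof}
It suffices to consider $\alpha\le1$. Let $A_0:=\{x\in(0,1):|f(x)|\le1\}$ and
$A_k:=\{2^{k-1}<|f|\le2^k\}$ for $k\ge1$, so that $\sum_kk2^k|A_k|<\infty$.
The function $t\log(3e/t)$ increases on $(0,1]$, so it is bounded there by
$(t+4^{-k})\log(3e4^k)$. Hence Lemma~\ref{max} provides $\alpha$-majorants $w_k$ of
$f\one_{A_k}$ on $[-1,2]$ with
\[\int_{-1}^2w_k\le\alpha^{-1}2^{k+1}(|A_k|+4^{-k})\log(3e4^k).\]
These numbers have a finite sum, and we conclude by Lemma~\ref{sum}.
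\end{proof}

\subsection{Preliminaries to the construction for $\alpha<1$}

By Lemma~\ref{max}, a set $A$ of relative measure $2^{-n}$ has majorants with integral
of order $n|A|$. Given $\alpha<\beta\le1$, we now find sets for which this order cannot
be improved for $\alpha$, while for $\beta$ it drops to $o(n)|A|$. We begin with a
continuous model of such a set. For a continuous $u:\R\to(0,\infty)$ let
\[D_\beta(u):=\sup\Bigl\{\int_Ju\Big/\int_{J'}u:
\text{$J$ is a compact interval and $J'$ its $\beta$-end}\Bigr\}.\]
This quantity is not changed by affine substitutions.

\begin{lem}\label{prod}
For any $0<\alpha<\beta\le1$ there is $c>0$ with the following property. For every
$\varepsilon>0$ and all sufficiently large $n\in\N$ there are a continuous $1$-periodic
$u:\R\to(0,1]$ and an $\alpha$-system $\Sy$ in $(0,1)$ such that, with $m:=\int_0^1u$,
\begin{enumerate}
\item\label{prod.1} $2^{-n}\le m\le2^{-n}e^{\varepsilon n}$;
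\item\label{prod.2} $\int_0^1u\log(1/u)\le\varepsilon nm$;
\item\label{prod.3} $D_\beta(u)\le\varepsilon n$;
\item\label{prod.4} $\sum_{J\in\Sy}\int_Ju\ge cnm$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $u$ will be a product of $n$ rescaled copies of one weight $v$.
Put $\lambda_\alpha:=\alpha/(4-2\alpha)$ and $\lambda_\beta:=\beta/(4-2\beta)\le1/2$,
and fix $\lambda$ with $\lambda_\alpha<\lambda<\min(\lambda_\beta,2\lambda_\alpha)$.
The interval
\[P:=\Bigl[\frac14-\frac\lambda2,\frac14+\frac\lambda2\Bigr]
\quad\text{is the left $\alpha$-end of}\quad
R:=\Bigl[\frac14-\frac\lambda2,\frac14+\frac{\lambda}{4\lambda_\alpha}\Bigr]
\subset(0,1).\]
The right end-point of $R$ exceeds $1/2$, and we define $c>0$ by writing it as $1/2+2c$.
Let
\[p:=\frac{\log n}{1-\lambda-\lambda_\beta},\qquad
D:=12\beta^{-1}p\,e^{p(1-2\lambda_\beta)},\qquad
\eta:=e^{-p(1-2\lambda)}.\]
Since $0\le1-2\lambda_\beta<1-\lambda-\lambda_\beta<1-2\lambda$, for all large $n$ we have
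\begin{equation}\label{par}
p\ge\max(1,1/\varepsilon),\qquad D\le\varepsilon n,\qquad n\eta\le1/2.
\end{equation}
Fix such an $n$. Let $d$ be the $1$-periodic function equal to $\max(0,1-|4t-1|)$ for
$t\in[0,1]$, and let $v:=e^{-pd}$ and $z:=\int_0^1v\le1$. We have
\[z=\frac12+2\int_0^{1/4}e^{-4pt}\,dt,\qquad
\int_0^1v\log\frac1v=2\int_0^{1/4}4pt\,e^{-4pt}\,dt<\frac1{2p}.\]
Using also that $v\le\eta$ on $P$ and $v=1$ on $[1/2,1]$, we obtain
\begin{equation}\label{v}
\frac12<z<\frac{e^{1/p}}2,\qquad \int_0^1v\log\frac1v<\frac zp,\qquad
\int_Pv<z\eta,\qquad \int_Rv>2c.
\end{equation}

We claim that $D_\beta(v)<D$. Let $J'$ be a $\beta$-end of $J$ and $h:=|J'|$. The shape
of $d$ gives $\min_{J'}d\le\max(0,1-2h)$, and since $d$ has Lipschitz constant $4$,
we also have $\min_{J'}d-\min_Jd\le4(1/\beta-1)h$. We use the first bound when
$h\ge\lambda_\beta$ and the second when $h<\lambda_\beta$. As
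$4(1/\beta-1)\lambda_\beta=1-2\lambda_\beta$, in both cases we get
\[\max_Jv\le e^{p(1-2\lambda_\beta)}\max_{J'}v.\]
Moreover, $\int_{J'}v\ge h(4ep)^{-1}\max_{J'}v$. For $h\le1$ this follows by integrating
over a subinterval of $J'$ of length $h/(4p)$ containing a point where the maximum is
attained, and for $h>1$ it follows from $\int_{J'}v\ge\lfloor h\rfloor/2\ge h/4$.
Since $\int_Jv\le\beta^{-1}h\max_Jv$ and $4e<12$, the claim is proved.

Next we construct, for $k=0,\dots,n$, continuous $1$-periodic functions
$u_k:\R\to(0,1]$ and $\alpha$-systems $\Sy_k$ in $(0,1)$. Denoting $m_k:=\int_0^1u_k$ and
by $U_k$ the union of the left $\alpha$-ends of the intervals from $\Sy_k$, we require
\begin{enumerate}[label=(\alph*)]
\item\label{a} $2^{-k}\le m_k\le2^{-k}e^{k/p}$;
\item\label{b} $\int_0^1u_k\log(1/u_k)\le km_k/p$;
\item\label{c} $\int_{U_k}u_k\le k\eta m_k$;
\item\label{d} $\sum_{J\in\Sy_k}\int_Ju_k\ge ckm_k$;
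\item\label{e} $D_\beta(u_k)<D$.
\end{enumerate}
By \eqref{par}, $u:=u_n$ and $\Sy:=\Sy_n$ will then have the required properties.

We start with $u_0:=1$ and $\Sy_0:=\emptyset$. Suppose that $k<n$ and that $u_k,\Sy_k$
have been defined. For $q\in\N$ let $v_q(x):=v(qx)$ and $u_{k+1}:=u_kv_q$. Let
$\Sy_{k+1}$ consist of $\Sy_k$ and of the intervals $(j+R)/q$ for those
$j\in\{0,\dots,q-1\}$ for which the cell $[j/q,(j+1)/q]$ misses $U_k$. This is an
$\alpha$-system, and the cells used fill $[0,1]\setminus U_k$ up to a set of measure
$O(1/q)$. We show that any large $q$ will do.

By Fej\'er's lemma, $\int_0^1a(x)b(qx)\,dx\to\int_0^1a\int_0^1b$ as $q\to\infty$
whenever $a,b$ are bounded and measurable and $b$ is $1$-periodic. We apply it with $b$
equal to $v$, $v\log(1/v)$ and the periodic extensions of $v\one_P$ and $v\one_R$.
It gives $m_{k+1}\to zm_k$ and, in view of \eqref{v} and $k\eta\le1/2$,
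\begin{align*}
\lim_{q\to\infty}\int_0^1u_{k+1}\log\frac1{u_{k+1}}
&=z\int_0^1u_k\log\frac1{u_k}+m_k\int_0^1v\log\frac1v<\frac{k+1}p\,zm_k,\\
\limsup_{q\to\infty}\int_{U_{k+1}}u_{k+1}
&\le z\int_{U_k}u_k+m_k\int_Pv<(k+1)\eta\,zm_k,\\
\lim_{q\to\infty}\sum_{J\in\Sy_{k+1}}\int_Ju_{k+1}
&=z\sum_{J\in\Sy_k}\int_Ju_k+\int_{[0,1]\setminus U_k}u_k\int_Rv>c(k+1)\,zm_k.
\end{align*}
Also $2^{-k-1}<zm_k<2^{-k-1}e^{(k+1)/p}$. All these inequalities being strict,
\ref{a}--\ref{d} hold for $k+1$ once $q$ is large.

To get \ref{e}, choose $\tau>1$ with $\tau^2\max(D_\beta(u_k),D_\beta(v))<D$ and
$\delta>0$ such that $u_k(x)\le\tau u_k(y)$ whenever $|x-y|\le\delta$. Let $J'$ be a
$\beta$-end of $J$. If $|J|\le\delta$, then for every $q$,
\[\int_Ju_kv_q\le\max_Ju_k\cdot D_\beta(v)\int_{J'}v_q
\le\tau D_\beta(v)\int_{J'}u_kv_q.\]
To treat longer intervals, note that the functions $x\mapsto\int_0^xu_k(v_q-z)$ have
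Lipschitz constant at most one and tend to zero pointwise on $[0,1]$. So their maximum
moduli $\delta_q$ on $[0,1]$ tend to zero. By periodicity,
$|\int_Ku_k(v_q-z)|\le2\delta_q(|K|+2)$ for every bounded interval $K$, while
$\int_Ku_k\ge|K|\min u_k$. Hence for large $q$ the ratio of $\int_Ku_kv_q$ to
$z\int_Ku_k$ lies between $1/\tau$ and $\tau$ for all $K$ with $|K|\ge\beta\delta$.
If $|J|>\delta$, we use this for $K=J$ and $K=J'$ and get
$\int_Ju_kv_q\le\tau^2D_\beta(u_k)\int_{J'}u_kv_q$. Thus $D_\beta(u_{k+1})<D$.
\end{proof}

\begin{lem}\label{set}
For any $0<\alpha<\beta\le1$ there is $c>0$ with the following property. For every
$\varepsilon>0$ and all sufficiently large $n\in\N$, every compact interval
$K\subset[0,1]$ with $|K|\ge n^{-3}$ contains a measurable set $A$ such that
\begin{enumerate}
\item\label{set.1} $|A|=2^{-n}|K|$;
\item\label{set.2}
$\sum_{J\in\Sy}|A\cap J|\ge cn|A|$ for some $\alpha$-system $\Sy$ in $K$;
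\item\label{set.3}
$\one_A$ has a $\beta$-majorant $w$ on $[-1,2]$ with $\int_{-1}^2w\le\varepsilon n|A|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $2c$ be the constant from Lemma~\ref{prod}, and obtain $u$ and $m$ from that Lemma
used with $\kappa:=\beta\varepsilon/24$ in place of $\varepsilon$. The number
$\ell:=2^{-n}|K|/m$ satisfies $n^{-3}e^{-\kappa n}\le\ell\le|K|$. Choose
$L=[a,a+\ell]\subset K$ and put $\tilde u(x):=u((x-a)/\ell)$. Divide $L$ into $q$ equal
compact intervals $L_j$, choose intervals $A_j\subset L_j$ with
$|A_j|=\int_{L_j}\tilde u$, and let $A:=\bigcup_jA_j$. Then $|A|=\ell m$, which is
\ref{set.1}.

We have $|A\cap J|\ge\int_J\tilde u-2\ell/q$ for each interval $J\subset L$. So for large
$q$, \ref{set.2} holds with the image in $L$ of the system from Lemma~\ref{prod}.
We take $q$ so large that in addition $\tilde u(x)\le2\tilde u(y)$ for $|x-y|\le\ell/q$
and
\begin{equation}\label{ent}
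\sum_j|A_j|\log\frac{3e|L_j|}{|A_j|}\le(3+\kappa n)|A|.
\end{equation}
The latter is possible because, by the mean value theorem, the left side is a Riemann
sum for $\int_L\tilde u\log(3e/\tilde u)\le(\log(3e)+\kappa n)|A|$.

The majorant will be $w:=w_1+w_2+w_3$, where each $w_i\ge0$ deals with one range of
lengths. Let $J$ be a compact interval, which we may assume to meet $L$, and let $J'$ be
its $\beta$-end. We write $L^*$ and $L_j^*$ for the intervals concentric with $L$ and
$L_j$ and three times as long.

\begin{cs}{$|J|\le\ell/q$}
Let $w_1$ be the sum over $j$ of the $\beta$-majorants of $\one_{A_j}$ on $L_j^*$ given
by Lemma~\ref{max}, each extended by zero outside $L_j^*$. Since $J\subset L_j^*$
whenever $J$ meets $L_j$, we have $|A\cap J|\le\int_{J'}w_1$. By \eqref{ent},
$\int w_1\le2\beta^{-1}(3+\kappa n)|A|$.
\end{cs}

\begin{cs}{$\ell/q<|J|\le\ell$}
Let $w_2:=5\kappa n\,\tilde u\one_{L^*}$, so that $\int w_2=15\kappa n|A|$.
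Now $J=[x,y]\subset L^*$, and the choice of $q$ and $D_\beta(\tilde u)\le\kappa n$ give
\[|A\cap J|\le\int_{x-\ell/q}^{y+\ell/q}\tilde u\le5\int_J\tilde u\le\int_{J'}w_2.\]
\end{cs}

\begin{cs}{$|J|>\ell$}
Let $w_3(t):=3\beta^{-1}|A|/(\ell+|t-a|)$. For $t\in J$ we have $\ell+|t-a|\le3|J|$, and
so $\int_{J'}w_3\ge|A|\ge|A\cap J|$. Moreover,
\[\int_{-1}^2w_3\le6\beta^{-1}|A|\log(3/\ell)\le6\beta^{-1}(\log(3n^3)+\kappa n)|A|.\]
\end{cs}

Altogether $\int_{-1}^2w\le\beta^{-1}(23\kappa n+6+6\log(3n^3))|A|$. This is at most
$\varepsilon n|A|$ once $n$ exceeds a bound independent of $K$.
\end{proof}

\subsection{\MC{\alpha} integrabilities differ for $\alpha\le1$}

\begin{thm}\label{small}
Suppose that $g:(0,1)\to\R$ is measurable, $g\notin L\log L$, and $\int g^+$, $\int g^-$
are both finite or both infinite. Then for every ray $S$ containing $1$ there is a
rearrangement $f$ of $g$ such that
\begin{enumerate}
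\item
for $\alpha\in S$, $f$ is \MC{\alpha} integrable on $\R$;
\item
for $\alpha\notin S$, $f$ is \MC{\alpha} integrable on no open subinterval of $(0,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $S=(0,\infty)$, use Lemma~\ref{rest} with $B=E=(0,1)$. So assume that
$s:=\inf S>0$. We choose $0<\alpha_i<\beta_i\le1$ as follows: if $s\in S$, then
$\beta_i=s$ and $\alpha_i\nearrow s$; if $s\notin S$, then $\alpha_i=s$ and
$\beta_i\searrow s$. In either case, any given $\alpha\notin S$ and $\beta\in S$ satisfy
$\alpha\le\alpha_i$ and $\beta\ge\beta_i$ for all large $i$. Let $c_i$ be the constant
of Lemma~\ref{set} for $\alpha_i,\beta_i$, and put
\[T_i:=(i+1)/c_i,\qquad\varepsilon_i:=2^{-i}/(T_i+1).\]
Let $I_1,I_2,\dots$ list the open subintervals of $(0,1)$ with rational end-points, each
of them infinitely often.

Replacing $g$ by $-g$ if necessary, we assume that $g^+\notin L\log L$. The sets
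$E_n:=\{2^n\le g<2^{n+1}\}$, $n\ge1$, then satisfy $\sum_nn2^n|E_n|=\infty$.
Put $t_n:=\min(2^{n-1}|E_n|,1/n)$ and $\Lambda:=\{n:t_n\ge n^{-3}\}$. We have $nt_n\le1$,
$\sum_nnt_n=\infty$ and $\sum_{n\notin\Lambda}nt_n<\infty$. Consequently there are
finite sets $\Lambda_i\subset\Lambda$, with $\min\Lambda_i$ as large as we please, such
that
\[T_i\le\sum_{n\in\Lambda_i}nt_n\le T_i+1.\]

We choose these sets recursively, together with $\alpha_i$-systems $\Sy_i$. At the $i$th
step we take $\min\Lambda_i$ so large that Lemma~\ref{set} applies to
$\alpha_i,\beta_i,\varepsilon_i$ and all $n\in\Lambda_i$, that
$\sum_{n\in\Lambda_i}t_n<|I_i|$ and, if $i>1$, that
\begin{equation}\label{gap}
\min\Lambda_i>\max\Lambda_{i-1}\quad\text{and}\quad
2^{1-\min\Lambda_i}\cdot2^{\max\Lambda_{i-1}}\cdot\#\Sy_{i-1}\le1.
\end{equation}
For $n\in\Lambda_i$ choose pairwise disjoint compact intervals $K_n\subset I_i$ with
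$|K_n|=t_n$, and let $A_n\subset K_n$ be the sets given by Lemma~\ref{set}. Thus
$|A_n|=2^{-n}t_n\le\min(|E_n|/2,2^{-n})$. The union $\Sy_i$ of the corresponding
systems is an $\alpha_i$-system in $I_i$. The function
$s_i:=\sum_{n\in\Lambda_i}2^n\one_{A_n}$ has a $\beta_i$-majorant $w_i$ on $[-1,2]$, and
\begin{equation}\label{si}
\int_{-1}^2w_i\le\varepsilon_i\sum_{n\in\Lambda_i}nt_n\le2^{-i},\qquad
\sum_{J\in\Sy_i}\int_Js_i\ge c_i\sum_{n\in\Lambda_i}nt_n\ge i+1.
\end{equation}

After completing the recursion, for $n\in\Lambda_i$ we let $B_n$ be what is left of
$A_n$ when all $A_m$ with $m\in\bigcup_{j>i}\Lambda_j$ are removed. The sets $B_n$ are
pairwise disjoint. Choose $E_n'\subset E_n$ with $|E_n'|=|B_n|$. Define $f_i$ on each
$B_n$, $n\in\Lambda_i$, as an equimeasurable copy of $g|_{E_n'}$ with values in
$[2^n,2^{n+1}]$, and let $f_i:=0$ elsewhere. Then $0\le f_i\le2s_i$, and $f_i\ge s_i$
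outside a set of measure at most $2^{1-\min\Lambda_{i+1}}$. So \eqref{gap} and
\eqref{si} imply
\begin{equation}\label{fi}
\sum_{J\in\Sy_i}\int_Jf_i\ge i.
\end{equation}
Put $\tilde f:=\sum_if_i$; at each point at most one term is non-zero.

Let $\beta\in S$, $\beta\le1$. For large $i$, $2w_i$ is a $\beta$-majorant of $f_i$, and
the finitely many remaining $f_i$ have constant $\beta$-majorants. By \eqref{si} and
Lemma~\ref{sum}, $\tilde f$ is Lebesgue integrable and $\beta\in S(\tilde f)$. Since
$1\in S$, it follows that $S\subset S(\tilde f)$.

Let $\alpha\notin S$, and suppose that $\tilde f$ has an indefinite \MC{\alpha} integral
on an open interval $I\subset(0,1)$. This is then its indefinite Lebesgue integral.
Take $K$ and $V$ from Proposition~\ref{nec} used with $Q=\R$. For infinitely many $i$ we
have $I_i\subset K$ and $\alpha\le\alpha_i$. For these $i$, $\Sy_i$ is an
$\alpha$-system in $K$, and \eqref{fi} gives $i\le V$, a contradiction.

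It remains to place the unused values of $g$. The sets $B:=(0,1)\setminus\bigcup B_n$
and $E:=(0,1)\setminus\bigcup E_n'$ have the same measure, which is at least $1/2$.
We have $\int_Eg^-=\int_0^1g^-$ and, as $|E_n'|\le|E_n|/2$, also
$\int_Eg^+\ge\frac14\int_0^1g^+$. So Lemma~\ref{rest} applies to $g|_E$ and $B$. If $h$
is the function it provides, $f:=\tilde f+h$ is the required rearrangement.
\end{proof}

\subsection{Rays contained in $(2,\infty)$}

Let $C$ be the ternary Cantor set and $\Gp_k$ the family of the $2^{k-1}$ components of
$[0,1]\setminus C$ of length $3^{-k}$; we call these components \emph{gaps}. The closures
of the gaps are pairwise disjoint. The Cantor function $\psi:\R\to[0,1]$ is increasing
and satisfies
\begin{equation}\label{psi}
\psi(b+3^{-k-j})-\psi(b)=\psi(a)-\psi(a-3^{-k-j})=2^{-k-j}
\quad\text{for $(a,b)\in\Gp_k$, $j\ge0$.}
\end{equation}
As in \cite{BP}, the indefinite integral will vary only on a short piece of each gap and
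will be controlled by $\psi$. We let the position of this piece depend on $k$.

\begin{thm}\label{large}
Suppose that $g:(0,1)\to\R$ is measurable and $\int g^+=\int g^-=\infty$. Then for every
ray $S\subset(2,\infty)$ there is a rearrangement $f$ of $g$ such that
\begin{enumerate}
\item\label{large.1}
for $\alpha\in S$, $f$ is \MC{\alpha} integrable on $\R$;
\item\label{large.2}
for $\alpha\notin S$, $f$ is not \MC{\alpha} integrable on $(0,1)$.
\end{enumerate}
One such $f$ is Denjoy-Khintchine integrable on $\R$, and another is not
Denjoy-Khintchine integrable on $(0,1)$.
\end{thm}

\begin{proof}
Let $U:=(0,1)\setminus C$. By Lemma~\ref{trans} it suffices to find measurable functions
$f_0$, locally bounded in $U$ and zero outside $U$, with the stated integrability
properties.

Define $\sigma_k\in(0,1/2]$ by $\sigma_k:=1/s$ if $S=(s,\infty)$, by
$\sigma_k:=\min(1/2,(1+3/k)/s)$ if $S=[s,\infty)$, in which case $s>2$, and by
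$\sigma_k:=1/(k+1)$ if $S=\emptyset$. For each fixed $\alpha$ and all large $k$ we
then have
\begin{equation}\label{sig}
\alpha\sigma_k\ge1+3/k\ \text{ if $\alpha\in S$},\qquad
\alpha\sigma_k\le1\ \text{ if $\alpha\notin S$}.
\end{equation}
For $k\ge3$ and $J=(a,b)\in\Gp_k$, let $Z_J$ be the closed interval with centre
$z_J:=a+\sigma_k3^{-k}$ and radius $\sigma_k3^{-k}/k$. It lies in $J$, at distance at
least $(1-1/k)\sigma_k3^{-k}$ from both $a$ and $b$. We define a continuous function
$\xi_k:\R\to[0,1]$, affine on both halves of each $Z_J$, $J\in\Gp_k$, and constant on the
components of $\R\setminus\bigcup_{J\in\Gp_k}Z_J$, in one of two ways.
\begin{enumerate}[label=(\Alph*)]
\item\label{A}
$\xi_k=0$ on all these components, and $\xi_k(z_J)=1$.
\item\label{B}
On successive components $\xi_k$ takes the values $0,1,0,\dots,1,0$, and it is constant
on the right half of each $Z_J$. This is possible since $\#\Gp_k$ is even.
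\end{enumerate}
In either case put $h_k:=2^{-k}/k$ and $F:=\sum_{k\ge3}h_k\xi_k$. This function is
continuous and vanishes outside $(0,1)$. On the closure of $J=(a,b)\in\Gp_k$ all $\xi_j$
with $j\ne k$ are constant. Hence $F$ is Lipschitz there and, for $k\ge3$,
\begin{equation}\label{jump}
|F(z_J)-F(a)|=h_k,\quad\text{and in case \ref{B} also}\quad|F(b)-F(a)|=h_k.
\end{equation}
Let $f_0:=F'$ at those points of $U$ where $F'$ exists, and $f_0:=0$ elsewhere. Then
$F'=f_0$ almost everywhere.

To prove \ref{large.1}, fix $\alpha\in S$ and $x\in C$. Given $y>x$ with $F(y)\ne F(x)$,
let $k$ be the least index with $\xi_k(y)\ne\xi_k(x)$. Then
$|F(y)-F(x)|\le\sum_{j\ge k}h_j\le2h_k$. Since every $\xi_j$ is constant near $x$,
$k\to\infty$ as $y\to x$, and we may assume that \eqref{sig} holds. The interval $[x,y]$
meets $Z_J$ for some $J=(a,b)\in\Gp_k$, and $x\le a$. Therefore
\[x+\alpha(y-x)\ge a+\alpha(y-a)\ge a+(1+3/k)(1-1/k)3^{-k}\ge b+3^{-k}/k,\]
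where the last step uses $k\ge3$. Take $j$ with $3^{j-1}<k\le3^j$. By \eqref{psi},
$\Delta_\alpha\psi(x,y)\ge2^{-k-j}$, and so
\[|F(y)-F(x)|\le2\cdot2^{-k}3^{1-j}\le6(2/3)^j\Delta_\alpha\psi(x,y).\]
For $y<x$ the same estimate follows by exchanging the roles of $a$ and $b$. Since
$j\to\infty$ as $y\to x$, and $F$ is locally Lipschitz outside $C$,
Proposition~\ref{suff} with $\gamma=\psi$ gives $\alpha\in S(f_0)$.

For the negative statements we note that for any open interval $K$ meeting $C$ there is
$k_0$ such that, for all $k\ge k_0$, $K$ contains the closures of at least $2^{k-k_0}$
gaps from $\Gp_k$. Hence
\begin{equation}\label{div}
\sum_{k\ge l}h_k\,\#\{J\in\Gp_k:\overline J\subset K\}=\infty\quad\text{for every $l\ge3$.}
\end{equation}
Suppose that $H$ is an indefinite \MC{\alpha} or Denjoy-Khintchine integral of $f_0$ on
$(0,1)$. On each gap both $H$ and $F$ are indefinite Lebesgue integrals of $f_0$. By
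continuity $H-F$ is constant on its closure, so \eqref{jump} holds also for $H$.

If $\alpha\notin S$, then by \eqref{sig} any finitely many of the intervals $[a,z_J]$,
where $J=(a,b)\in\Gp_k$ and $k$ is large, form an $\alpha$-system. So in the
\MC{\alpha} case \eqref{jump} and \eqref{div} contradict Proposition~\ref{nec} with
$Q=C$, which proves \ref{large.2}. In the Denjoy-Khintchine case, continuity of $H$ and
Baire's theorem give an open interval $K$ meeting $C$, with $\overline K\subset(0,1)$,
such that $H$ is absolutely continuous, hence of bounded variation, on
$C\cap\overline K$. For the choice \ref{B} this contradicts \eqref{jump} and
\eqref{div}, so $f_0$ is not Denjoy-Khintchine integrable on $(0,1)$.

Finally, for the choice \ref{A} the function $F$ vanishes on $\R\setminus U$ and is
Lipschitz on each gap. It is therefore an indefinite Denjoy-Khintchine integral of $f_0$
on $\R$.
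\end{proof}

\subsection{Compatibility of \MC{\alpha} and Denjoy-Khintchine integrals}

For $\alpha>2$ neither of these two integrals includes the other, so their agreement
does not follow from uniqueness. We deduce it by covering null sets with intervals on
which the control function is doubling. Such intervals are used for proofs of uniqueness
in \cite{BP} and \cite{K}.

\begin{thm}\label{comp}
Let $\alpha>0$. If $F$ is an indefinite \MC{\alpha} integral and $H$ an indefinite
Denjoy-Khintchine integral of the same function $f$ on $I$, then $F-H$ is constant.
\end{thm}

\begin{proof}
We may assume that $\alpha>1$. Fix $[a,b]\subset I$. The continuous function $G:=F-H$
has approximate derivative zero almost everywhere. By \cite[Theorem IX(7.7)]{Saks}, a
continuous function on $[a,b]$ is absolutely continuous if it maps null sets to null
sets and its derivative is Lebesgue integrable over the set where it exists and is
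finite. So it suffices to show that $G(N)$ is null for every null set $N\subset(a,b)$.
Splitting $N$ into countably many parts, we may assume that $H$ is absolutely continuous
on $N$.

Let $\varphi$ be an $\alpha$-control function for $F$ and $f$ to which
$x+\omega_N(x)$ has been added, and put $m(x,r):=\varphi(x+r)-\varphi(x-r)\ge2r$. For
$x\in N$ we have $f(x)(y-x)=o(\Delta_\alpha\varphi(x,y))$, and hence by \eqref{def} the
oscillation of $F$ satisfies
\[\osc(F,[x-r,x+r])=o(m(x,\alpha r))\quad\text{as $r\searrow0$.}\]
There are arbitrarily small $r>0$ with $m(x,\alpha r)\le2\alpha\,m(x,r)$. Otherwise we
would have $2\alpha^{-j}r\le m(x,\alpha^{-j}r)\le(2\alpha)^{-j}m(x,r)$ for some $r>0$
and all $j$, which is impossible.

Given $\varepsilon>0$, take the corresponding $\delta>0$ from the absolute continuity of
$H$ on $N$, and an open set $W$ with $N\subset W\subset(a,b)$ and $|W|<\delta$. By the
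previous paragraph, each $x\in N$ is the centre of an interval $J=[x-r,x+r]\subset W$
with $\osc(F,J)\le\varepsilon m(x,r)$. By the Besicovitch covering theorem, $N$ is
covered by $\kappa$ countable families of such intervals, each family being disjoint and
$\kappa$ being an absolute constant. Within one family,
\[\sum_J\osc(G,J\cap N)\le\sum_J\osc(F,J)+\sum_J\osc(H,J\cap N)
\le\varepsilon(\varphi(b)-\varphi(a))+\varepsilon.\]
So the outer measure of $G(N)$ is at most $\kappa\varepsilon(\varphi(b)-\varphi(a)+1)$,
and we let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP}
T.~Ball and D.~Preiss, Monotonically controlled integrals, in: \emph{Mathematics Almost
Everywhere. In Memory of Solomon Marcus}, World Scientific, 2018, 69--92;
arXiv:1709.04345 (whose numbering we use).

\bibitem{BM}
H.~Bendov\'a and J.~Mal\'y, An elementary way to introduce a Perron-like integral,
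\emph{Ann. Acad. Sci. Fenn. Math.} 36 (2011), 153--164.

\bibitem{BA}
A.~Beurling and L.~Ahlfors, The boundary correspondence under quasiconformal mappings,
\emph{Acta Math.} 96 (1956), 125--142.

\bibitem{K}
K.~Kuncov\'a, $BV$-packing integral in $\R^n$, arXiv:1903.04908.

\bibitem{MK}
J.~Mal\'y and K.~Kuncov\'a, On a generalization of Henstock-Kurzweil integrals,
\emph{Math. Bohem.} 144 (2019), 393--422.

\bibitem{RT}
G.~Rao and F.~Tulone, Henstock integral and Dini-Riemann theorem,
\emph{Le Matematiche} 64 (2009), no.~2, 71--77.

\bibitem{Saks}
S.~Saks, \emph{Theory of the Integral}, 2nd ed., Monografie Matematyczne 7,
Warszawa--Lw\'ow, 1937.

\bibitem{St}
E.~M.~Stein, Note on the class $L\log L$, \emph{Studia Math.} 32 (1969), 305--310.

\end{thebibliography}

\end{document}
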